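\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nb}{\bar\nu}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}
\title{Late-time Thermalization of Atomic Condensates and Mixtures:\\ Circular Orbits, Condensate Growth and an Exact Power Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
How a trapped, partially condensed Bose gas completes its return to equilibrium is a basic question for finite-temperature theories. Simulations of the Zaremba--Nikuni--Griffin (ZNG) model by Lee and Proukakis showed a slow second stage of condensate growth, which was fitted by an exponential and left unexplained. Here we find the exact long-time behaviour of the linearized ZNG equations in an isotropic harmonic trap. We keep the Gross--Pitaevskii dynamics, the self-consistent mean fields, and both thermal--thermal and thermal--condensate collisions. We make no ergodic approximation and allow any collision rate. We prove that, once fast oscillations are averaged out, (i) the condensate number after an evaporative cut approaches equilibrium as $t^{-2}$, with an explicit amplitude that depends only on the final equilibrium, and (ii) sympathetic cooling of a two-component mixture (without the condensate-exchange term) ends with a $t^{-2}\ln t$ tail, set by the species in the softer trap. Both tails come from nearly circular orbits that avoid the dense part of the cloud. The last stage of thermalization therefore has no time constant.
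\end{abstract}

\section{Introduction}
Trapped Bose--Einstein condensates are well isolated, and their approach to equilibrium can be followed in real time. Two preparations are standard. A sudden evaporative cut removes the energetic atoms, after which the condensate grows~\cite{miesner,kohl}. In sympathetic cooling, one species draws heat from another~\cite{myatt}. Both are described by the Zaremba--Nikuni--Griffin (ZNG) model, which couples a Gross--Pitaevskii equation to a quantum Boltzmann equation~\cite{zng,edmonds}.

Early calculations of condensate growth took the thermal distribution to depend on energy alone~\cite{bijlsma,davis}. Lee and Proukakis~\cite{lp} simulated the ZNG equations in an isotropic trap without this ergodic approximation. They found a rapid stage of growth followed by a much slower one, fitted the two with a double exponential, and left the origin of the second time scale open. For a $^{87}$Rb--$^{41}$K mixture they estimated a long thermalization time, and asked whether such mixtures reach equilibrium in experiments.

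There is reason to doubt that the last stage is exponential. A collision frequency with no positive lower bound slows relaxation, as Caflisch showed for soft potentials~\cite{caflisch}, and in a trap this frequency vanishes far from the centre. For a classical gas of one species, algebraic decay estimates have been proved by Cao, He and Ji for the Landau equation~\cite{chj}, by He, Ji and Li for the linearized Boltzmann equation in anharmonic traps~\cite{hjl}, and by He and Ji for the nonlinear Boltzmann equation in a harmonic trap~\cite{hj}. The last work is the closest to ours, and it already uses the orbit-averaged collision frequency as the basic weight. These results bound weighted norms of the solution. They do not give the leading term of an observable, and they contain neither a condensate nor mean fields. Weakly coupled halos of energetic atoms are also known to experimentalists, as a source of heating~\cite{cornell}.

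The aim of this work is to determine the leading term exactly, including its coefficient, for the condensate number in the linearized ZNG model. We obtain
\begin{enumerate}
\item a $t^{-2}$ law for condensate growth, with no adjustable parameter, which replaces the second exponential of~\cite{lp} at long times;
\item a $t^{-2}\ln t$ law for sympathetic cooling. If the two traps differ in stiffness, its amplitude does not depend on the interspecies collision rate.
\end{enumerate}
The results are analytical and concern the linearized equations. We do not prove them for the nonlinear model.

After setting out the model and the result (section~\ref{sec:model}), we give the proof in section~\ref{sec:solve}. We then apply it to evaporative cooling (section~\ref{sec:evap}) and to sympathetic cooling (section~\ref{sec:symp}). The supporting estimates are derived in the appendices.

\section{The linearized Zaremba--Nikuni--Griffin model}\label{sec:model}
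We consider one or two species $j$, with masses $m_j$, in traps $V_j=\frac12m_j\omega_j^2r^2$. The scattering lengths $a_{jk}\ne0$ give couplings $g_{jk}=2\pi\hbar^2a_{jk}(m_j^{-1}+m_k^{-1})$ and cross-sections $\sigma_{jk}=4\pi(1+\delta_{jk})a_{jk}^2$. The condensate fields $\phi_j$ and thermal distributions $f^j$ obey~\cite{zng,edmonds}
\begin{gather}
i\hbar\,\partial_t\phi_j=\Big[-\frac{\hbar^2\nabla^2}{2m_j}+U_c^j-iR_j\Big]\phi_j,\qquad
\partial_tf^j+\frac{\vec p}{m_j}\cdot\nabla f^j-\nabla U_n^j\cdot\nabla_{\vec p}f^j=C_{12}+C_{22},\label{zng}\\
U_c^j=V_j+g_{jj}(n_{c,j}+2\tilde n_j)+g_{jk}(n_{c,k}+\tilde n_k),\qquad U_n^j=U_c^j+g_{jj}n_{c,j}\qquad(k\neq j).
\end{gather}
Here $n_{c,j}=|\phi_j|^2$ and $\tilde n_j$ is the thermal density. The term $C_{22}$ describes collisions between thermal atoms. The term $C_{12}$ describes collisions that move one atom into or out of a condensate, and the real source $R_j$ records this transfer. For a mixture we keep all intra- and interspecies terms of both kinds. We omit the condensate-exchange term, as did the main mixture simulation of~\cite{lp}.

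We linearize about an equilibrium with temperature $T=1/k_B\beta$ and chemical potentials $\mu_j$. From now on $\phi_j>0$, $n_{c,j}$, $U^j_{c,n}$ and $f$ denote equilibrium values, so that
\begin{equation}
f=\frac1{\ee^x-1},\qquad x=\beta\Big(\frac{p^2}{2m_j}+U_n^j-\mu_j\Big),\qquad
\dd w=f(1+f)\frac{\dd\vec r\,\dd\vec p}{(2\pi\hbar)^3}.
\end{equation}
Integrals over $\dd w$ include a sum over species. We call a species \emph{wide} if its spring constant $m_j\omega_j^2$ is the smallest one, and put $h(r)=\exp[-\beta\min_jV_j(r)]$. We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on the equilibrium and the initial data, and $A\asymp B$ for a two-sided bound. Time is measured in units of $1/\omega_1$ unless a frequency is shown.

We consider spherically symmetric perturbations $X=(\chi,\eta,\vec v)$. Here $\delta f=f(1+f)\chi$, $\eta_j=\delta n_{c,j}$, and $\vec v_j$ is the superfluid velocity. Let $\rho_j=\delta\tilde n_j$, $\varphi_j=\eta_j/2\phi_j$ and $H_j=-\hbar^2\nabla^2/2m_j+U_c^j-\mu_j$. The conjugate variables are $\Psi=(\psi,M,\vec v)$, with
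\begin{equation}\label{conj}
\psi=\chi+u,\qquad u_j=\beta\,\delta U_n^j,\qquad M_j=\beta\big(\phi_j^{-1}H_j\varphi_j+\delta U_c^j\big).
\end{equation}
Thus $M_j/\beta$ is the change in the local chemical potential of the condensate. The two sets of variables are paired by
\begin{equation}
(\Psi'|X)=\int\psi'\chi\,\dd w+\sum_j\int\big(M_j'\eta_j+\beta m_jn_{c,j}\vec v_j'\cdot\vec v_j\big)\dd\vec r .
\end{equation}
The map $X\mapsto\Psi$ is symmetric in this pairing, and $\frac12(\Psi|X)$ is the excess free energy in units of $k_BT$. We use the norms $\|G\|_\Omega^2=\int\Omega|G|^2\dd w$ for a weight $\Omega$, $\|G\|=\|G\|_1$, and $\|M\|_c^2=\sum_j\int n_{c,j}|M_j|^2\dd\vec r$.

We make two assumptions about the equilibrium.
\begin{enumerate}
\item \emph{Regularity.} It is smooth and spherically symmetric, with $\Delta_j(r)=U_n^j-\mu_j\ge\Delta>0$. The mean fields and their first two derivatives have Gaussian decay, and $n_{c,j}/h\to0$ at infinity. The last property follows from $k_BT>\hbar\omega_j$.
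\item \emph{Stability.} $(\Psi|X)\gtrsim\|\chi\|^2+\|\eta/n_c\|_c^2+\|\vec v\|_c^2$.
\end{enumerate}
Appendix~\ref{app:mf} gives a simple sufficient condition for stability. Stability allows us to invert~\eqref{conj}, and we write $X=\cB\Psi$.

Every collision has two incoming and two outgoing legs at the same point $\vec r$, and at most one leg belongs to a condensate. Let $\dd\pi$ be the equilibrium rate of collisions, with a process and its reverse counted once. Put $[\Psi]=\psi_1+\psi_2-\psi_3-\psi_4$, where $\psi$ is replaced by $M_j(\vec r)$ on a condensate leg. By energy conservation, the ratio of forward to backward rates is $1+[\Psi]$ to first order. Equations~\eqref{zng} therefore become
\begin{equation}\label{lin}
\partial_t\chi+\cT\psi+\cL\Psi=0,\qquad
\partial_t\eta_j+\nabla\cdot(n_{c,j}\vec v_j)+\Gamma_j\Psi=0,\qquad
\beta m_j\partial_t\vec v_j+\nabla M_j=0 .
\end{equation}
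Here $\cT=(\vec p/m_j)\cdot\nabla-\nabla U_n^j\cdot\nabla_{\vec p}$, and the collision terms are defined by
\begin{equation}
\int\psi'\cL\Psi\,\dd w+\sum_j\int M_j'\,\Gamma_j\Psi\,\dd\vec r=\int[\Psi'][\Psi]\,\dd\pi .
\end{equation}
We abbreviate~\eqref{lin} as $\partial_tX+\cA\Psi=0$. The free energy decreases at the rate $D(\Psi)=\int|[\Psi]|^2\dd\pi$.

The \emph{zero modes} $Z=(B_j+Bx,\,B_j,\,0)$, with constants $B_j$ and $B$, satisfy $\cA Z=0$. The states $\cB Z$ are shifts to neighbouring equilibria. The quantities
\begin{equation}\label{cons}
(Z|X)=\sum_jB_j\,\delta N_j+B\beta\Big(\delta E-\sum_j\mu_j\delta N_j\Big)
\end{equation}
are conserved, where $N_j$ are the atom numbers and $E$ is the total energy. We call $X$ \emph{neutral} if they all vanish. This means that we have linearized about the final equilibrium.

To remove collective oscillations from the condensate number, we take a running mean whose width $W$ is much smaller than $t$:
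\begin{equation}\label{mean}
\delta N^{\rm av}_{c,i}(t)=\int_0^\infty\frac{\ee^{-(t-t')^2/2W^2}}{\sqrt{2\pi}\,W}\,\delta N_{c,i}(t')\,\dd t',\qquad W=\ln t .
\end{equation}
With $\lambda_k=(2\pi\hbar^2\beta/m_k)^{1/2}$ and the modified Bessel function $I_0$, define
\begin{equation}\label{gamma}
\gamma_j=\sqrt{\frac{2k_BT}{m_j}}\sum_{k\ \rm wide}\frac{\sigma_{jk}\,\ee^{\beta\mu_k}}{\lambda_k^3},\qquad
\cJ=\int_0^\infty\frac{\xi\,\dd\xi}{I_0(\xi)^2}\approx1.26 .
\end{equation}

\begin{theorem}
Let the initial state $X_0$ be spherically symmetric and neutral, with finite free energy. Let $\chi_0$ be bounded at bounded $x$, and let $\chi_0/x^\alpha\to c_j$ uniformly for species $j$ as $x\to\infty$, where $\alpha=0$ or $1$. Then, as $t\to\infty$, the solution of~\eqref{lin} satisfies
\begin{equation}\label{main}
\delta N^{\rm av}_{c,i}(t)=\big[A_i+o(1)\big]\frac{(2\ln t)^\alpha}{t^2},\qquad
A_i=-16\cJ\,k_BT\Big(\frac{\partial N_{c,i}}{\partial E}\Big)_{\!N}\sum_{j\ \rm wide}\frac{c_j\,\ee^{\beta\mu_j}}{\gamma_j^2}\Big(\frac{k_BT}{\hbar\omega_j}\Big)^3 .
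\end{equation}
The derivative is taken along the family of equilibria at fixed atom numbers.
\end{theorem}

The exponent has a simple interpretation. An atom on a circular orbit has half of its energy in potential form. The population of the orbit is of order $\ee^{-x}$, while the density that it meets is of order $\ee^{-x/2}$. At time $t$ the orbits with $x>2\ln t$ have not yet collided, and their population is of order $t^{-2}$. The rest of the gas is in equilibrium, but its energy is offset by the energy held in those orbits. The ergodic approximation erases this effect by averaging over angular momentum.

\section{Solving the model at long times}\label{sec:solve}
We work with the Laplace transform. For ${\rm Re}\,s>0$ let $\cR=(s\cB+\cA)^{-1}$, whose existence is shown in appendix~\ref{app:mf}. The transform of $X(t)$ is $\cB\cR X_0$. Throughout, $|s|\le s_0$ with $s_0$ small, and estimates are uniform in $\arg s$.

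\subsection{Basic estimates}
Following Grad~\cite{grad}, we write $\cL\Psi=\nu\psi-K\Psi$. Here $\nu(\vec r,\vec p)$ is the collision frequency, and $K$ collects the contributions of the other three legs.

\emph{Orbits} (appendix~\ref{app:orb}). Above some level $x_0$, the radial motion in $U_n^j$ is periodic, and its period $\tau$ tends uniformly to $\pi/\omega_j$ as $x\to\infty$. Let $\langle\cdot\rangle$ be the average over a period. We put $\nb=\langle\nu\rangle$ for $x>x_0$ and $\nb=1$ otherwise. An orbit with angular momentum $L$ is labelled by $y=x+\beta\mu_j$ and $\xi^2=\frac14[y^2-(\beta\omega_jL)^2]$. Circular orbits have $\xi^2=o(1)$, and we read $\xi=0$ where $\xi^2<0$. With $\Lambda(x)=\sqrt{1+x}\,\ee^{-x/2}$, we have for large $x$
\begin{gather}
\dd w=[1+o(1)]\,\ee^{\beta\mu_j}(k_BT/\hbar\omega_j)^3\,\ee^{-y}\,2\,\dd(\xi^2)\,\dd y,\label{dw}\\
\Lambda I_0(\xi)\lesssim\nb\lesssim1,\qquad\langle h\rangle\lesssim x^{-1/2}\nb,\label{nub}\\
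\frac{\nb}{\sqrt{y/2}\;\ee^{-y/2}I_0(\xi)}\to\begin{cases}\gamma_j,&j\text{ wide},\\ \infty,&\text{otherwise},\end{cases}\qquad\text{as $y\to\infty$ at fixed $\xi$.}\label{nulim}
\end{gather}
In particular $\|1+x\|_{1/\nb}<\infty$.

\emph{Collisions} (appendix~\ref{app:col}). We have
\begin{equation}\label{col}
\nu\asymp h(r)(1+|\vec p|),\qquad\|\cL\Psi\|_{1/\nu}^2+\|\Gamma\Psi/n_c\|_c^2\lesssim D(\Psi).
\end{equation}
Call a weight $\varpi(x)$ \emph{admissible} if $0<\varpi\le1$ and $|\dd\ln\varpi/\dd x|\le3/8$. For all such weights,
\begin{equation}\label{K}
\big\|1_{x>R}\,\varpi\,\langle|K\Psi|\rangle\big\|_{1/\nb}\le\delta_R\big(\|\varpi\psi\|_\nu+\varpi(0)\|M\|_c\big).
\end{equation}
Here and below, $\delta_R$ denotes a quantity independent of $s$ and $\varpi$ that tends to zero as $R\to\infty$.

\emph{Mean fields} (appendix~\ref{app:mf}). Set $\Omega=\nu+\nb+|s|$, and introduce the dual norms
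\begin{equation}
|\Psi|_s=\|\psi\|_\Omega+\|M\|_c+\|\vec v\|_c,\qquad|X|^*_s=\|\chi\|_{1/\Omega}+\|\eta/n_c\|_c+\|\vec v\|_c .
\end{equation}
Then
\begin{equation}\label{W}
\cB\Psi=(\psi,0,0)+\cW\Psi,\qquad\cW\Psi=(-u,\eta,\vec v),\qquad|\cW\Psi|_0^*\lesssim|\Psi|_0 .
\end{equation}

\subsection{Response of a single orbit}
At high energy, each orbit relaxes almost independently at the rate $\nb$.

\begin{lemma}\label{l1}
Let $\Psi=\cR X$ with $X=(\chi,\cdot,\cdot)$. Let $q$ be constant along orbits and $\varpi$ admissible. For $R\ge x_0$,
\[
\Big\|1_{x>R}\,\varpi\Big(\psi-\frac q{s+\nb}\Big)\Big\|_\Omega\le\delta_R\big(\|\varpi\psi\|_\nu+\varpi(0)\|M\|_c\big)+C\big(\|\varpi(\chi-q)\|_{1/\Omega}+\|\varpi q\|_{\nb}+|s|\,|\Psi|_s\big).
\]
\end{lemma}
\begin{proof}
The kinetic equation reads $(s+\cT+\nu)\psi=q+G$, with $G=(\chi-q)+K\Psi+su$. On each orbit choose a periodic $\Phi$ with $\cT\Phi=\nu-\nb$ and $|\Phi|\lesssim\nb$. Then
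\[
(s+\cT+\nb)\,\ee^\Phi\psi=\ee^\Phi(q+G).
\]
The periodic solution of $(s+\cT+\nb)\psi'=G'$ is bounded by $\tau\langle|G'|\rangle/|1-\ee^{-(s+\nb)\tau}|$. Since $\nb$ is bounded and $s$ is small, this is $\lesssim\langle|G'|\rangle/(\nb+|s|)$. Using $\ee^{\pm\Phi}=1+O(\nb)$, we obtain
\[
\sup_{\rm orbit}\Big|\psi-\frac q{s+\nb}\Big|\lesssim\frac{\nb|q|+\langle|G|\rangle}{\nb+|s|}.
\]
Square this, multiply by $\varpi^2\langle\Omega\rangle=\varpi^2(2\nb+|s|)$, and integrate over $x>R$. For the term $K\Psi$ use~\eqref{K}. For the other two terms of $G$ use $\langle|G'|\rangle^2\le\langle\Omega\rangle\langle|G'|^2/\Omega\rangle$ and~\eqref{W}.
\end{proof}

\subsection{Response of the whole cloud}
Next we show that the condensate and the dense part of the cloud have no slow response of their own. The argument by compactness is of a kind familiar in kinetic theory~\cite{guo,hj}.

\begin{lemma}\label{l2}
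If $s_0$ is small enough, then $|\cR X|_s\lesssim|X|_s^*$ for every neutral $X$ of finite free energy. Moreover, $\cB\cR X$ is neutral.
\end{lemma}
\begin{proof}
The last statement follows from $s(Z|\cB\cR X)=(Z|X)$. Suppose the bound fails. Then there are $s_n\to0$ and $\Psi_n=\cR X_n$ with $|\Psi_n|_{s_n}=1$ and $|X_n|^*_{s_n}\to0$. We pass to subsequences as needed.

(a) The free-energy balance gives $D(\Psi_n)\le|(\Psi_n^*|X_n)|\to0$. By~\eqref{col} and~\eqref{W}, the three equations then give
\[
\cT\psi_n\to0\ \text{ in }L^2_{\rm loc},\qquad\|\nabla\cdot(n_c\vec v_n)/n_c\|_c\to0,\qquad\|\nabla M_n\|_c\to0 .
\]
The operator $H_j$ has discrete spectrum and a simple ground state $\phi_j$. Hence the weight $n_{c,j}$ obeys a Poincar\'e inequality. As $\vec v_n$ is a gradient, it follows that $\|\vec v_n\|_c\to0$ and that $M_n$ converges to constants in $\|\cdot\|_c$.

(b) Since $f\ge\ee^{-x}$ and $1+f\ge1$, the intraspecies $C_{22}$ part of $D$ dominates the classical hard-sphere dissipation. By the hard-sphere spectral gap~\cite{grad,bm}, this controls the Maxwellian-weighted $L^2$ distance of $\psi_n(\vec r,\cdot)$ from the span of $1,\vec p,p^2$, uniformly for bounded $r$. That distance therefore tends to zero in $L^2_{\rm loc}(\dd\vec r)$.

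The averaging lemma~\cite{dl} states that if $\psi_n$ and $\cT\psi_n$ are bounded in $L^2_{\rm loc}$, then the moments of $\psi_n$ against smooth compactly supported functions of $\vec p$ are precompact in $L^2_{\rm loc}(\dd\vec r)$. Five such moments determine the coefficients of $1,\vec p,p^2$. Hence $\psi_n\to\psi$ strongly on every set $x\le R$. The limit $\Psi$ has $\cT\psi=0$ and $D(\Psi)=0$.

(c) For each species, $\psi=b_0(r)+\vec b_1(\vec r)\cdot\vec p+b_2(r)p^2$. The cubic terms of $\cT\psi=0$ make $b_2$ constant. The quadratic terms make $\vec b_1$ a rigid motion, which vanishes by spherical symmetry. The linear terms then give $\psi=B_j+B^{(j)}x$. Vanishing of the interspecies $C_{22}$ dissipation makes the $B^{(j)}$ equal, and vanishing of the $C_{12}$ dissipation gives $M_j=B_j$. So $\Psi$ is a zero mode.

By neutrality, $(\Psi_n|\cB\Psi^*)=0$. We may pass to the weak limit, because $|\cB\Psi^*|_0^*<\infty$. This gives $(\Psi|\cB\Psi^*)=0$, and stability forces $\Psi=0$.

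(d) Thus $M_n$, $\vec v_n$ and $1_{x\le R}\psi_n$ all tend to zero. Lemma~\ref{l1} with $q=0$ and $\varpi=1$ gives $\|1_{x>R}\psi_n\|_\Omega\le\delta_R+o(1)$. For large $R$ this contradicts $|\Psi_n|_{s_n}=1$.
\end{proof}

\subsection{Laplace transform of the condensate number}
Put $l=\ln(1/|s|)$ and $P_\alpha=|s|^{-1/2}l^{\alpha-1/2}$. For data as in the theorem, define
\[
\Psi_1=\cR X_0,\qquad\Psi_2=\cR\cB\Psi_1,\qquad\hat\psi_n=\frac{c_jx^\alpha}{(s+\nb)^n}.
\]
We claim that, as $s\to0$,
\begin{equation}\label{claim}
|\Psi_2|_s\lesssim P_\alpha,\qquad\|\hat\psi_2\|\lesssim|s|^{-1/2}P_\alpha,\qquad\|\psi_2-\hat\psi_2\|=o\big(|s|^{-1/2}P_\alpha\big).
\end{equation}

To isolate the orbits with $\nb\sim|s|$, we use the admissible weight
\[
\varpi=\Big(\frac{|s|}{|s|+\Lambda}\Big)^{3/4}.
\]
It satisfies $\varpi\le|s|^{3/4}\ee^{3x/8}$ and $\varpi(\nb+|s|)\gtrsim|s|$. The second inequality gives
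\begin{equation}\label{swap}
\|G\|_{1/\Omega}\lesssim|s|^{-1}\|\varpi G\|_\Omega .
\end{equation}
We also have
\begin{equation}\label{front}
\int\frac{\varpi^2x^{2\alpha}}{\nb+|s|}\,\dd w\lesssim|s|\,l^{2\alpha-1}=(|s|P_\alpha)^2 .
\end{equation}
To see this, integrate first over $\xi$. By~\eqref{dw} and~\eqref{nub} the result is at most a constant times $[1+\ln_+^2(|s|/\Lambda)]/(\Lambda+|s|)$. Now use $\ee^{-x}=\Lambda^2/(1+x)$. With $b=\Lambda/|s|$, the remaining integrand is at most a constant times
\[
|s|\,x^{2\alpha-1}\,\frac{b^2\,[1+\ln_+^2(1/b)]}{(1+b)^{5/2}} .
\]
This decays exponentially in $x$ on both sides of the point $b=1$, which lies at $x\simeq2l$.

Any fixed region $x\le R$ contributes only $O(|s|^{3/2})$ to~\eqref{front}. The hypothesis on $\chi_0$ therefore gives $\|\varpi(\chi_0-c_jx^\alpha)\|_{1/\Omega}=o(|s|P_\alpha)$. Also $\|\varpi\hat\psi_1\|_\Omega\lesssim|s|P_\alpha$.

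Lemma~\ref{l2} gives $|\Psi_1|_s\lesssim1$. Apply lemma~\ref{l1} with $q=c_jx^\alpha$. The terms $\varpi(0)\|M\|_c$, $\|\varpi q\|_{\nb}$ and $|s|\,|\Psi_1|_s$ are all $O(|s|^{3/4})=o(|s|P_\alpha)$, and so is the contribution of $x\le R$. Hence
\[
\|\varpi(\psi_1-\hat\psi_1)\|_\Omega\le\delta_R\big(\|\varpi(\psi_1-\hat\psi_1)\|_\Omega+C|s|P_\alpha\big)+o(|s|P_\alpha).
\]
Absorb the first term on the right, let $s\to0$, and then let $R\to\infty$. The left side is then seen to be $o(|s|P_\alpha)$. With~\eqref{swap} and~\eqref{W} we obtain
\begin{equation}\label{first}
|\cB\Psi_1-(\hat\psi_1,0,0)|_s^*=o(P_\alpha),\qquad\|\hat\psi_1\|_{1/(\nb+|s|)}\lesssim P_\alpha .
\end{equation}

The first two bounds in~\eqref{claim} follow from~\eqref{first} and lemma~\ref{l2}. For the third, apply lemma~\ref{l1} to $\Psi_2$ with $\varpi=1$ and $q=\hat\psi_1$. Since $\|\hat\psi_1\|_{\nb}\lesssim1$, it gives
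\[
|s|^{1/2}\|1_{x>R}(\psi_2-\hat\psi_2)\|\le[\delta_R+o(1)]P_\alpha .
\]
On $x\le R$ the weight $\Omega$ is bounded below, so $\|1_{x\le R}(\psi_2-\hat\psi_2)\|\le C_RP_\alpha$. Letting $s\to0$ and then $R\to\infty$ proves~\eqref{claim}.

We now turn to the observable. For neutral $X$ we have $\delta N_{c,i}=(Y|X)$, where $Y=(0,\delta_{ij},0)-Z$ and $Z$ is any zero mode. Choose $Z$ so that $\cB Y$ is neutral, which is possible by stability. Then $(Y|\cB Z')=0$ for every shift of equilibrium $\cB Z'$. Comparison with~\eqref{cons} identifies the coefficient of $x$ in $Z$ as
\[
B=k_BT\,(\partial N_{c,i}/\partial E)_N .
\]
The mean field $u$ of $\cB Y$ is bounded (appendix~\ref{app:mf}). So $\cB Y$ satisfies the hypotheses of the theorem with $\alpha=1$ and $c_j=-B$, and~\eqref{claim} applies to $\Psi_2'=\cR\cB\cR\cB Y$.

Let $F(s)=(Y|\cB\cR X_0)$ be the Laplace transform of $\delta N_{c,i}$. We have $\dd\cR/\dd s=-\cR\cB\cR$. The transpose of $\cR$ is $\Theta\cR\Theta$, where the time reversal $\Theta$ changes the signs of $\vec p$ and $\vec v$. Therefore
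\[
F'''(s)=-6\,(Y|(\cB\cR)^4X_0)=-6\,(\Theta\Psi_2'|\cB\Psi_2).
\]
By~\eqref{W} and~\eqref{claim}, the contribution of $\cW$ is $O(P_1P_\alpha)$, and
\begin{equation}\label{F3a}
F'''(s)=6B\int\frac{c_j\,x^{1+\alpha}}{(s+\nb)^4}\,\dd w+o\big(|s|^{-2}l^\alpha\big).
\end{equation}

To evaluate the integral, replace $y$ at fixed $\xi$ by $b=\gamma_j\sqrt{y/2}\,\ee^{-y/2}I_0(\xi)/|s|$. Equation~\eqref{dw} becomes
\[
x\,\dd w=[1+o(1)]\,\frac{16\,\ee^{\beta\mu_j}}{\gamma_j^2}\Big(\frac{k_BT}{\hbar\omega_j}\Big)^3|s|^2\,b\,\dd b\,\frac{\xi\,\dd\xi}{I_0(\xi)^2}.
\]
Fix $b$ and $\xi$, and let $s\to0$. Then $x/2l\to1$. By~\eqref{nulim}, $\nb/|s|$ tends to $b$ for a wide species and to infinity otherwise. Dominated convergence applies, because $|s+\nb|\gtrsim|s|(1+b)$ and $x/l\lesssim1+\xi+|\ln b|$. Using $\int_0^\infty b\,(\sigma+b)^{-4}\dd b=1/(6\sigma^2)$ with $\sigma=s/|s|$, we find
\begin{equation}\label{F3}
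F'''(s)=-\big[A_i+o(1)\big]\frac{(2l)^\alpha}{s^2},\qquad s\to0,\quad{\rm Re}\,s>0,
\end{equation}
with $A_i$ as in~\eqref{main}.

\subsection{Return to the time domain}
Fix a large $t$ and put $W=\ln t$. The running mean~\eqref{mean} multiplies $F$ by $\ee^{W^2s^2/2}$. Three integrations by parts in the inversion formula give
\begin{equation}
t^3\,\delta N_{c,i}^{\rm av}(t)=-\frac1{2\pi i}\int_{{\rm Re}\,s=1/t}\ee^{st}\,\big(\ee^{W^2s^2/2}F\big)'''\,\dd s .
\end{equation}
The free energy does not increase, so $\delta N_{c,i}$ is bounded and $|F^{(n)}|\lesssim t^{n+1}$ on the contour. For $|{\rm Im}\,s|>s_0/2$, the Gaussian makes the contribution smaller than any power of $t$.

On the rest of the contour, integrating~\eqref{F3} gives $|F''|\lesssim l^\alpha/|s|$, $|F'|\lesssim l^{\alpha+1}$ and $|F|\lesssim1$. Terms in which a derivative acts on the Gaussian are therefore bounded by a power of $\ln t$.

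In the remaining term put $s=\sigma/t$, and note that $l\le\ln t$. By~\eqref{F3} and dominated convergence, this term equals
\[
t\,(2\ln t)^\alpha\Big[\frac{A_i}{2\pi i}\int_{{\rm Re}\,\sigma=1}\frac{\ee^\sigma}{\sigma^2}\,\dd\sigma+o(1)\Big]=t\,(2\ln t)^\alpha\big[A_i+o(1)\big].
\]
This proves the theorem.\qed

\section{Example 1: Evaporative cooling / Condensate growth}\label{sec:evap}
Consider one species with scattering length $a$ and oscillator length $\ell=\sqrt{\hbar/m\omega}$. An evaporative cut empties all orbits above some energy. There $\delta f=-f$, so $\chi_0\to-1$, which is the case $\alpha=0$, $c=-1$. Equation~\eqref{gamma} reduces to
\begin{equation}\label{g1}
\gamma=\frac4{\sqrt\pi}\,\ee^{\beta\mu}\Big(\frac a\ell\Big)^2\Big(\frac{k_BT}{\hbar\omega}\Big)^2\omega .
\end{equation}
The powers of temperature cancel in~\eqref{main}, leaving
\begin{equation}\label{law1}
N_c^{\rm eq}-N_c^{\rm av}(t)\simeq\Big(-\frac{\partial N_c}{\partial E}\Big)_{\!N}\;\pi\cJ\,\ee^{-\mu/k_BT}\Big(\frac\ell a\Big)^4\frac{\hbar\omega}{(\omega t)^2},\qquad\pi\cJ\approx3.97 .
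\end{equation}
The depth of the cut enters only through the final equilibrium. The $C_{12}$ collisions keep the condensate in contact with the cloud, but their rate drops out. No finite sum of damped exponentials, with or without oscillations, has this long-time form.

For orientation, take the run of~\cite{lp} that ends with $3.3\times10^5$ condensed $^{87}$Rb atoms at $560\,$nK, in a trap with $\omega=2\pi\times200\,$Hz. Then $\ell/a\approx146$. A Thomas--Fermi estimate including the thermal mean field gives $\ee^{\beta\mu}\approx1.9$, so $\gamma\approx0.7\omega$. With the ideal-gas value $-\partial N_c/\partial E\approx0.28/k_BT$, equation~\eqref{law1} gives a deficit of about $5\times10^3$ atoms at $\omega t=30$, where that run stopped.

This is only an order of magnitude, since the cut was deep and $\ln\gamma t\approx3$ is not large. We do not claim to reproduce the published fit. However, an exponential fitted locally to $t^{-2}$ has time constant $t/2$, and the fitted value $\omega\tau_2=27$ is comparable to the length of the run. The theorem suggests a direct test: the fitted $\tau_2$ should keep growing as the run is extended.

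\section{Example 2: Sympathetic cooling of a mixture}\label{sec:symp}
Now let each species start in internal equilibrium at temperature $T+\delta T_j$. To first order $\chi_0=(\delta T_j/T)\,x+O(1)$, which is the case $\alpha=1$, $c_j=\delta T_j/T$. The linearization is physically appropriate while $|\delta T_j/T|\ln\omega t\ll1$.

For $^{87}$Rb and $^{41}$K with equal trap frequencies, as in~\cite{lp}, potassium is the only wide species. For either condensate, $i=\rm Rb$ or K, the theorem gives
\begin{equation}\label{law2}
N^{\rm av}_{c,i}(t)-N_{c,i}^{\rm eq}\simeq\Big(-\frac{\partial N_{c,i}}{\partial E}\Big)_{\!N}\;2\pi\cJ\,\frac{\delta T_{\rm K}}T\,\ee^{-\mu_{\rm K}/k_BT}\Big(\frac{\ell_{\rm K}}{a_{\rm K}}\Big)^4\,\hbar\omega\,\frac{\ln\omega t}{(\omega t)^2}.
\end{equation}
This has two consequences.
\begin{enumerate}
\item The interspecies scattering length enters only through equilibrium quantities. The slow potassium atoms orbit outside the rubidium cloud, so stronger thermal contact does not remove them. The proof is unchanged if the interspecies collision integrals are multiplied by positive constants, as was done in~\cite{lp} to shorten the simulations. That operation leaves~\eqref{law2} unchanged, so it does not act as a rescaling of time in the last stage.
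\item Suppose that potassium starts hotter, and that adding energy depletes both condensates, as it normally does. Then \emph{both} condensate numbers approach equilibrium from above, because the halo retains excess energy and the core is too cold. A potassium condensate that starts below its equilibrium size must overshoot it.
\end{enumerate}
For the parameters of~\cite{lp}, equation~\eqref{g1} gives $\gamma_{\rm K}\approx6\times10^{-3}\,\ee^{\beta\mu_{\rm K}}\omega$. Thus $\gamma_{\rm K}t$ is below about ten at the thermalization time $\omega t\approx800$ estimated there.

\section{Outlook}
We have shown that the last stage of thermalization in the linearized ZNG model is a power law, and have found its amplitude for one or two condensates. The result holds from the collisionless to the hydrodynamic regime, although the time at which it sets in depends on the parameters. Isotropic traps have been realized~\cite{lobser} and used to study degenerate gases~\cite{straatsma}, so the predicted growth of the fitted time constant may be within experimental reach.

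Several questions remain open. We have not estimated the $o(1)$ term in~\eqref{main}, and expect it to vanish only logarithmically. We also expect~\eqref{law1} to hold in the nonlinear model, because the atoms that refill a slow orbit come from orbits that have already equilibrated, but we have not proved this. The condensate-exchange term is singular in phase space and is not covered by our estimates.

Finally, our proof uses the periodic radial motion of an isotropic trap. An axially symmetric trap still has circular orbits in its equatorial plane, and should also show a power law. In a triaxial trap with incommensurate frequencies, orbits return close to the centre, and the relaxation should be faster. Trap geometry may therefore offer a way to control the last stage of cooling.

\appendix
\section{Orbits at high energy}\label{app:orb}
We drop the species index, write $U_n=V+\delta$, and follow $S=\beta V(r(t))$ along an orbit. Newton's equation and the conservation of energy and angular momentum give
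\[
\ddot S+4\omega^2(S-y/2)=-\beta\omega^2(2\delta+r\delta'),\qquad(S-y/2)^2+\frac{\dot S^2}{4\omega^2}=\xi^2-\beta S\delta .
\]
The terms containing $\delta$ are bounded. For large $S$ they decay exponentially, as do their derivatives. For large $y$, the function $(S-y/2)^2+\beta S\delta$ therefore has a single minimum, whose value tends to zero. This value is the lower limit of $\xi^2$, and the upper limit is $y^2/4$.

If $\xi\ge y/4$, the amplitude is large and the bounded force is a small perturbation. Otherwise $S\ge y/4-O(1)$ throughout, and the perturbation is small together with its derivative. In both cases $\tau\to\pi/\omega$ uniformly. Starting from the pericentre, we have over one period
\[
S=y/2-\xi\cos2\omega t+O(1),
\]
and the error is $o(1)$ if $\xi$ is fixed. The number of states in a central potential is $\tau\,\dd(L^2)\,\dd y/(2\pi\beta\hbar^3)$, which gives~\eqref{dw}.

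Write $h=\ee^{-\theta S}$, where $0<\theta\le1$, with equality for a wide species. Then $\langle h\rangle\asymp\ee^{-\theta y/2}I_0(\theta\xi)$. The kinetic energy is $\lesssim y$ everywhere and $\asymp y$ on the inner half of the orbit. That half carries a fixed share of $\langle h\rangle$. By~\eqref{col}, therefore, $\nb\asymp\sqrt y\,\langle h\rangle$. Together with $h\ge\ee^{-S}$, $\xi\le y/2$ and $I_0(\xi)\asymp\ee^\xi/\sqrt{1+\xi}$, this gives~\eqref{nub} and the second case of~\eqref{nulim}.

When $r$ and $|\vec p|$ are both large, the Bose factors tend to one and $C_{12}$ is negligible (appendix~\ref{app:col}). Then
\[
\nu\simeq\frac{|\vec p|}{m_j}\sum_{k\ \rm wide}\sigma_{jk}\,\ee^{\beta\mu_k}\lambda_k^{-3}\,h(r).
\]
At fixed $\xi$ we have $|\vec p|/m_j\simeq\sqrt{2k_BT/m_j}\sqrt{y/2}$, and $\langle\ee^{\xi\cos2\omega t}\rangle\to I_0(\xi)$. This gives the first case of~\eqref{nulim}.

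\section{Estimates for the collision integrals}\label{app:col}
Since $x\ge\beta\Delta$, we have $f\asymp\ee^{-x}$ and $1+f\asymp1$. Write $n_c$ here for the total condensate density. A thermal atom $z=(j,\vec r,\vec p)$ takes part in three kinds of collision.
\begin{enumerate}
\item It scatters from a thermal atom $2$. The rate is $\asymp\sum_k\int f_2\,|\vec p/m_j-\vec p_2/m_k|\,\dd\vec p_2\asymp h(1+|\vec p|)$.
\item It knocks an atom out of a condensate. The rate is $\lesssim n_c|\vec p|$.
\item It collides with a thermal atom $2$, and one of them enters a condensate. The rate is $\lesssim n_c\int f_2\,\delta(\text{energy})\,\dd\vec p_2$.
\end{enumerate}
In the third case, let species $k$ be the one that condenses, and let $m'$ be the mass of the atom that stays thermal. The argument of the delta function is $e_1p^2+e_2p_2^2-\vec p\cdot\vec p_2/m'+\Delta_k$, with constants satisfying $e_1e_2=0$. For any $c>0$, integration over directions gives
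\[
\int\ee^{-cp_2^2}\,\delta(\text{energy})\,\dd\vec p_2=\frac{2\pi m'}{p}\int p_2\,\ee^{-cp_2^2}\,\dd p_2 ,
\]
where the last integral runs over $|e_1p^2+e_2p_2^2+\Delta_k|\le pp_2/m'$. For small $p$ this set has length $O(p)$ if $e_2<0$, and lies at $p_2\gtrsim1/p$ otherwise. The expression is therefore uniformly bounded, and the third rate is $\lesssim n_c$.

This proves the bounds on $\nu$ in~\eqref{col}. The other bound in~\eqref{col} follows from the Cauchy--Schwarz inequality. Indeed, the marginals of $\pi$ over the thermal legs sum to $\nu\,\dd w$, and the marginal over a condensate leg is $\lesssim n_{c,j}\dd\vec r$.

Let $k(z,\dd z')$ be the rate of collisions of $z$ in which $z'$ is another thermal leg. The measure $\dd w(z)\,k(z,\dd z')$ is symmetric, and the total rate is at most $3\nu(z)$. We need two properties:
\begin{equation}\label{two}
\int_{|x'-x|\le Q}k(z,\dd z')\le C_Q\,h(r),\qquad\int_{x'>x}\ee^{7(x'-x)/8}\,k(z,\dd z')\lesssim\nu(z).
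\end{equation}

\emph{First property.} The scattering is isotropic in the centre-of-mass frame. The energy of an outgoing atom is therefore uniform on an interval whose length is proportional to the total momentum times the outgoing relative momentum. The rate is itself proportional to that relative momentum. So outgoing legs contribute $\lesssim Q\int f_2\,|\vec p+\vec p_2|^{-1}\dd\vec p_2\lesssim Qh$ in the first kind of collision, and $\lesssim n_c\min(|\vec p|,Q/|\vec p|)$ in the second. If $z'$ is the incoming partner, then $f_2\lesssim\ee^{Q/2}\ee^{-(x+x_2)/2}$, which supplies a factor $h$ and Gaussian decay in both momenta. Collisions of the third kind have total rate $\lesssim n_c\lesssim h$.

\emph{Second property.} Consider the first kind of collision, with a partner of species $k$ and kinetic energy $\epsilon_2$. Every leg has $x'-x\le\beta\epsilon_2+\beta(\Delta_k-\Delta_j)_+$. Hence
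\[
f_2\,\ee^{7(x'-x)/8}\lesssim\ee^{-\beta\epsilon_2/8}\,\ee^{-\beta\min(\Delta_j,\Delta_k)}\lesssim h\,\ee^{-\beta\epsilon_2/8}.
\]
In the second kind, all other thermal legs have $x'<x$. In the third, $x'-x\le x_2$, and the Gaussian bound above applies. This proves~\eqref{two}.

Write $K\Psi=K_t\psi+K_cM$, let $G\ge0$, and use $\varpi(x)\le\ee^{3|x-x'|/8}\varpi(x')$. We split $\int G\varpi|K_t\psi|\,\dd w$ at $|x-x'|=Q$. On the near part, use the Cauchy--Schwarz inequality and the first property. On the far part, use $\ee^{3|x-x'|/8}\le\ee^{-Q/16}\ee^{7|x-x'|/16}$. Then apply the Cauchy--Schwarz inequality with the exponential assigned to the leg of lower $x$, and use the second property. The result is
\begin{equation}\label{schur}
\int G\,\varpi\,|K_t\psi|\,\dd w\le\big(C\ee^{-Q/16}\|G\|_\nu+C_Q'\|G\|_h\big)\,\|\varpi\psi\|_\nu .
\end{equation}
If $G$ is constant along orbits and supported in $x>R$, then $\|G\|_\nu=\|G\|_{\nb}$, and $\|G\|_h\lesssim R^{-1/4}\|G\|_{\nb}$ by~\eqref{nub}. Taking first $Q$ and then $R$ large gives the thermal part of~\eqref{K} by duality.

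For the condensate part, $|K_cM|\lesssim(1+|\vec p|)\sum_kn_{c,k}|M_k|$ and $\varpi\le\varpi(0)\ee^{3x/8}$. Hence
\[
\|1_{x>R}\,\varpi\langle|K_cM|\rangle\|^2_{1/\nb}\le\|1_{x>R}\,\varpi K_cM\|_{1/\nu}^2\lesssim\ee^{-R/8}\,\varpi(0)^2\|M\|_c^2 .
\]

\section{Mean fields and existence of solutions}\label{app:mf}
Let $\kappa_j(r)=\int f(1+f)\,\dd\vec p/(2\pi\hbar)^3$, so that $\kappa_j\lesssim h$. For one species,
\[
(\Psi|X)=\|\chi\|^2+\beta\int\big[g(2\rho^2+4\rho\eta+\eta^2)+2\varphi H\varphi+mn_cv^2\big]\dd\vec r,\qquad\|\chi\|^2\ge\int\frac{\rho^2}\kappa\,\dd\vec r .
\]
Completing the square and using the spectral gap of $H$ shows that stability holds if $g>0$ and $\sup2\beta g\kappa<1$. In terms of the Bose function, this condition is $4(a/\lambda)\,g_{1/2}(\ee^{-\beta\Delta})<1$.

\emph{Proof of~\eqref{W}.} Let $\rho_\psi$ be the thermal density of the state $(\psi,0,0)$. Since $\kappa\lesssim h\lesssim\nu$, we have $\|\rho_\psi\|_{L^2}\lesssim\|\psi\|_\nu$. This state has conjugate $(\psi+u_\psi,M_\psi,0)$, where $u_\psi$ and $M_\psi$ are constant linear combinations of the densities $\rho_\psi$. So $\cW\Psi$ has conjugate $(-u_\psi,M-M_\psi,\vec v)$. Stability and the Cauchy--Schwarz inequality give
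\[
\|u\|+\|\eta/n_c\|_c+\|\vec v\|_c\lesssim|\Psi|_0 .
\]
It follows that $\eta$ and $\rho=\rho_\psi-\kappa u$ are $\lesssim|\Psi|_0$ in $L^2(\dd\vec r)$, and hence so is $u$. Finally, $\|u\|_{1/\nu}^2\lesssim\int|u|^2(\kappa/h)\,\dd\vec r\lesssim|\Psi|_0^2$.

\emph{The mean field of $\cB Y$.} Here $\rho_\psi$ is bounded and $M$ is constant. Equation~\eqref{conj} gives $H_j\varphi_j\in L^2$, so $\varphi_j\in H^2(\mathbb R^3)$ and $\eta$ is bounded. Let $\mathsf g$ be the matrix with diagonal entries $2g_{jj}$ and off-diagonal entries $g_{12}$. Then
\[
(1+\beta\mathsf g\kappa)\,u=\beta\mathsf g\,(\eta+\rho_\psi).
\]
Stability with $\eta=0$ shows that $1+\beta\kappa^{1/2}\mathsf g\kappa^{1/2}$ is uniformly positive. So $1+\beta\mathsf g\kappa$ has a bounded inverse, and $u$ is bounded.

\emph{Existence.} Fix $s$ with ${\rm Re}\,s>0$, and eliminate $\vec v$ from $(s\cB+\cA)\Psi=X$. The resulting form for $(\psi,M)$ has four parts: $s$ times the free-energy form, the dissipation $D$, the term $\sum_j(\beta m_js)^{-1}\int n_{c,j}|\nabla M_j|^2\dd\vec r$, and the antisymmetric term $\cT$. By stability, the Poincar\'e inequality and~\eqref{schur}, its real part controls $\|\psi\|_{1+\nu}^2+\|M\|_c^2+\|\nabla M\|_c^2$. Lions' extension of the Lax--Milgram lemma~\cite{lions}, which requires coercivity only on test functions, then gives a solution.

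A cut-off in $x$ commutes with $\cT$. Applying one and removing it justifies the conservation laws and the balance
\[
{\rm Re}\,s\;(\Psi^*|\cB\Psi)+D(\Psi)={\rm Re}\,(\Psi^*|X).
\]
Hence the solution is unique, and $\cB\cR$ has norm at most $1/{\rm Re}\,s$ in the free-energy norm. The Hille--Yosida theorem gives a contraction semigroup, which defines the solutions of~\eqref{lin} used in the theorem.

\begin{thebibliography}{99}
\bibitem{miesner} Miesner H-J \emph{et al} 1998 \emph{Science} \textbf{279} 1005
\bibitem{kohl} K\"ohl M, Davis M J, Gardiner C W, H\"ansch T W and Esslinger T 2002 \emph{Phys. Rev. Lett.} \textbf{88} 080402
\bibitem{myatt} Myatt C J, Burt E A, Ghrist R W, Cornell E A and Wieman C E 1997 \emph{Phys. Rev. Lett.} \textbf{78} 586
\bibitem{zng} Zaremba E, Nikuni T and Griffin A 1999 \emph{J. Low Temp. Phys.} \textbf{116} 277
\bibitem{edmonds} Edmonds M J, Lee K L and Proukakis N P 2015 \emph{Phys. Rev.} A \textbf{91} 011602(R); \textbf{92} 063607
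\bibitem{bijlsma} Bijlsma M J, Zaremba E and Stoof H T C 2000 \emph{Phys. Rev.} A \textbf{62} 063609
\bibitem{davis} Davis M J, Gardiner C W and Ballagh R J 2000 \emph{Phys. Rev.} A \textbf{62} 063608
\bibitem{lp} Lee K L and Proukakis N P 2016 Non-equilibrium atomic condensates and mixtures: collective modes, condensate growth and thermalization, arXiv:1607.06939
\bibitem{caflisch} Caflisch R E 1980 \emph{Commun. Math. Phys.} \textbf{74} 71
\bibitem{chj} Cao C, He L-B and Ji J 2024 On Landau equation with harmonic potential: nonlinear stability of time-periodic Maxwell--Boltzmann distributions, arXiv:2407.07659
\bibitem{hjl} He L-B, Ji J and Li W-W 2026 Equilibria and linear stability for the Boltzmann equation with radial anharmonic confining potentials, arXiv:2607.20025
\bibitem{hj} He L-B and Ji J 2026 Nonlinear stability of time-periodic Maxwell--Boltzmann distributions for the Boltzmann equation, arXiv:2612.21968
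\bibitem{cornell} Cornell E A, Ensher J R and Wieman C E 1999 Experiments in dilute atomic Bose--Einstein condensation, arXiv:cond-mat/9903109
\bibitem{grad} Grad H 1963 Asymptotic theory of the Boltzmann equation II, in \emph{Rarefied Gas Dynamics} vol 1 (New York: Academic) p 26
\bibitem{guo} Guo Y 2010 \emph{Arch. Ration. Mech. Anal.} \textbf{197} 713
\bibitem{bm} Baranger C and Mouhot C 2005 \emph{Rev. Mat. Iberoam.} \textbf{21} 819
\bibitem{dl} DiPerna R J and Lions P-L 1989 \emph{Commun. Pure Appl. Math.} \textbf{42} 729
\bibitem{lobser} Lobser D S, Barentine A E S, Cornell E A and Lewandowski H J 2015 \emph{Nat. Phys.} \textbf{11} 1009
\bibitem{straatsma} Straatsma C J E \emph{et al} 2016 Collapse and revival of the monopole mode of a degenerate Bose gas in an isotropic harmonic trap, arXiv:1608.07248
\bibitem{lions} Lions J-L 1961 \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites} (Berlin: Springer)
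\end{thebibliography}
\end{document}
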